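\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,latexsym,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{Def}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathcal L}
\newcommand{\ev}{\mathfrak e}
\newcommand{\Lev}{\mathrm{Lev}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\pf}{\noindent{\bf Proof~}}
\newcommand{\eop}{\hfill$\Box$\bigskip}

\begin{document}
\title{The Hirsch-Plotkin radical of stability groups\\ in uncountable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $V$ be a vector space over a division ring $D$, and $\s$ a series of subspaces of $V$. The automorphisms of $V$ which act trivially on every jump of $\s$ form the \emph{stability group} $S(\s)$. In finite dimension this is a nilpotent group of unitriangular matrices. For an infinite series nilpotency is lost, but something of it survives in the normal subgroup
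$$F(\s)=\{g\in S(\s)\mid g \textrm{ stabilizes a finite subseries of } \s\}.$$
This is a Fitting group, that is, each of its elements has nilpotent normal closure. Hence it lies in the Hirsch-Plotkin radical $H(\s)$, the largest locally nilpotent normal subgroup of $S(\s)$.

Working over a field, Casolo and Puglisi \cite[Theorem A]{CP} proved that $H(\s)=F(\s)$ when $\dim V\leq\aleph_0$, and conjectured that the restriction on the dimension is unnecessary. Traustason \cite{T} gave a counterexample of dimension $2^{\aleph_0}$, and showed that $F(\s)$ is always the Fitting subgroup of $S(\s)$. Two problems remain: to find the dimensions in which the theorem of Casolo and Puglisi holds, and to identify $H(\s)$ in the others. We solve both.

The answer to the first problem depends on $D$. It is given by the \emph{linear evasion number} $\ev_D$, a cardinal between $\aleph_1$ and $2^{\aleph_0}$ whose definition is recalled in Section 2.

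\bigskip

\noindent{\bf Theorem A} \emph{For a vector space $V$ over a division ring $D$, the following are equivalent.
\begin{enumerate}
\item $\dim V<\ev_D$.
\item For every series $\s$ in $V$, all left Engel elements of $S(\s)$ lie in $F(\s)$.
\item For every series $\s$ in $V$, $H(\s)=F(\s)$.
\item For every series $\s$ in $V$, $H(\s)$ is a Fitting group.
\end{enumerate}}

If $D$ is uncountable then $\ev_D=\aleph_1$. So over $\mathbb R$ or $\mathbb C$ the conjecture fails in every uncountable dimension, whatever the size of the continuum. Over a finite or countable field, on the other hand, Martin's axiom implies the conjecture in every dimension smaller than $2^{\aleph_0}$, and the conjecture in dimension $\aleph_1$ is independent of ZFC.

For the second problem, let $R(\s)$ be the subring (without identity) of $\End(V)$ generated by the elements $u-1$, where $u$ ranges over the unipotent elements of $S(\s)$. We write $\Lev(R)$ for the Levitzki radical of a ring $R$, that is, its largest locally nilpotent ideal, and $\mathrm W(R)$ for the sum of its nilpotent ideals. The next theorem has no hypothesis on $V$, $D$ or $\s$.

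\bigskip

\noindent{\bf Theorem B} \emph{For every series $\s$ in a vector space,
$$H(\s)=1+\Lev(R(\s))\qquad\textrm{and}\qquad F(\s)=1+\mathrm W(R(\s)).$$}

One might hope for a description of $H(\s)$ in terms of subseries alone. We shall see that there is none, because an element of $H(\s)$ and an element outside it may stabilize exactly the same subseries. Our last result shows that the Levitzki radicals of a large class of algebras really occur.

\bigskip

\noindent{\bf Theorem C} \emph{Let $\F$ be a finite or countable field and $J$ a residually finite-dimensional nil $\F$-algebra of dimension at most $\aleph_0$. There exist a descending series $\s$ in an $\F$-vector space of dimension $2^{\aleph_0}$, and an isomorphism from $S(\s)/F(\s)$ onto $1+J$ which maps $H(\s)/F(\s)$ onto $1+\Lev(J)$.}

\bigskip

It follows that a stability group can be an Engel group without being locally nilpotent. Thus $H(\s)$ need not be the set of left Engel elements.

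Stability groups over division rings, and their left Engel elements, were studied by Wehrfritz \cite{W}. We claim no novelty for the countable-dimensional case of Theorem A, or for the unipotency statements in Lemmas \ref{unipotent} and \ref{local} (compare \cite{CP,T,W}), which we prove for completeness. Our way of testing an element $g$, against a square-zero infinite sum of maps linking sections on which $g$ acts non-trivially, is adapted from \cite{CP}. Evasion numbers were introduced by Blass \cite{Bl}, and were studied over countable fields by Brendle \cite{Br} and by Brendle and Shelah \cite{BS}. The new points are that linear prediction governs the existence of such sums, and a theorem on invariant subrings (Theorem \ref{ring}) from which Theorem B follows.

\section{Notation and definitions}

Scalars act on the left and linear maps on the right. We write $[x,y]=x^{-1}y^{-1}xy$. An element $g$ of a group is \emph{left Engel} if for every $x$ some iterated commutator $[x,_kg]$ is trivial. The elements of the Hirsch-Plotkin radical are left Engel. Rings need not have an identity. If $A$ is a (locally) nilpotent ring, then $1+A$ is a (locally) nilpotent group.

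\begin{Def} A \emph{series} in $V$ is a chain $\s$ of subspaces which contains $0$ and $V$ and is closed under unions and intersections. A \emph{section} of $\s$ is a quotient $W/U$ with $U<W$ in $\s$. It is a \emph{jump} if no member of $\s$ lies strictly between $U$ and $W$.
\end{Def}

For $v\neq0$, let $B_v$ be the largest member of $\s$ not containing $v$, and put
$$N(\s)=\{a\in\End(V)\mid va\in B_v \textrm{ for all } v\neq 0\}.$$
This is a ring whose elements leave each member of $\s$ invariant, and $S(\s)$ is the set of invertible elements of $1+N(\s)$. An element $1+a$ is \emph{unipotent} if $a$ is nilpotent. Thus $R(\s)$ is the subring generated by the nilpotent elements of $N(\s)$.

A \emph{functional} is a linear map $f:V\to D$. For $u\in V$ we denote by $f\otimes u$ the map $v\mapsto (vf)u$. If $Uf=0$ and $u\in U$ for some $U\in\s$, then $f\otimes u$ lies in $N(\s)$ and has square zero. A sequence of functionals is \emph{null} if each vector is annihilated by all but finitely many of its terms.

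\begin{lemma}\label{functional} Let $a\in N(\s)$, $U\in\s$ and $va^m\notin U$. Then $v,va,\dots,va^m$ are independent modulo $U$, and there is a functional $e$ such that $Ue=0$ and $va^je=\delta_{jm}$ for all $j\geq0$.
\end{lemma}

\pf Put $B=B_{va^m}\geq U$. The vectors $v,\dots,va^m$ belong to distinct jumps above $B$, so they are independent modulo $B$. For $j>m$ we have $va^j\in B$.\eop

\begin{Def} A set $E\subseteq D^\omega$ is \emph{predictable} if there are an infinite set $I\subseteq\omega$ and scalars $c_{in}$ $(i<n,\ n\in I)$ such that every $\xi\in E$ satisfies
\begin{equation}\label{predict}
\xi_n=\sum_{i<n}\xi_ic_{in}
\end{equation}
for all but finitely many $n\in I$. The \emph{linear evasion number} $\ev_D$ is the least cardinality of a subset of $D^\omega$ which is not predictable.
\end{Def}

The span of a predictable set is predictable. So every subspace of $D^\omega$ of dimension smaller than $\ev_D$ is predictable.

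\begin{lemma} We have $\aleph_1\leq\ev_D\leq2^{\aleph_0}$. If $D$ is uncountable, then $\ev_D=\aleph_1$.
\end{lemma}

\pf Let $\xi^0,\xi^1,\dots\in D^\omega$. For fixed $k$, the tuples $(\xi^0_n,\dots,\xi^k_n)$ lie in a right $D$-space of dimension $k+1$, so all but finitely many of them depend on their predecessors. Hence there are $n_0<n_1<\cdots$ and, for each $k$, a relation (\ref{predict}) with $n=n_k$ satisfied by $\xi^0,\dots,\xi^k$. Thus countable sets are predictable. The whole of $D^\omega$ is not, and this gives the upper bound when $D$ is countable.

Let $D$ be uncountable. We choose sequences $\xi^\alpha$, $\alpha<\omega_1$, so that for every $n$, any $n$ of them have independent truncations to the first $n$ coordinates. The coordinates of $\xi^\alpha$ can be chosen one at a time, since each of the countably many sets of $n$ earlier sequences excludes just one value of $\xi^\alpha_n$. A relation (\ref{predict}) now holds for at most $n$ of the $\xi^\alpha$, so they do not form a predictable set.\eop

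Let $\F$ be a finite or countable field. Let $\ev$ be the evasion number of \cite{Bl}, $\mathfrak b$ the unbounding number, and $\mathrm{add}(\mathcal N)$ the additivity of Lebesgue measure. By \cite[Theorem B, its Corollary, and 2.6]{BS},
$$\mathrm{add}(\mathcal N)\leq\min\{\ev,\mathfrak b\}\leq\ev_\F,$$
and the second inequality is an equality if $\F$ is infinite. Martin's axiom gives $\mathrm{add}(\mathcal N)=2^{\aleph_0}$, and hence $\ev_\F=2^{\aleph_0}$. Predictable sets are meagre, so $\ev_\F=\aleph_1$ whenever there is a non-meagre set of reals of size $\aleph_1$. Each of these two hypotheses is consistent with $2^{\aleph_0}=\aleph_2$ (see \cite{BJ}). This justifies the comments following Theorem A. These facts are not used in the proofs.

\section{Left Engel elements of a stability group}

In this section we prove Theorem A. Throughout, $g=1+a$ denotes an element of $S(\s)$. We begin with two commutator calculations.

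\begin{lemma}\label{matrix} Let $\tau$ be an endomorphism of a vector space $C$, and let
$$x=\begin{pmatrix}1&0\\ \tau&1\end{pmatrix},\qquad y=\begin{pmatrix}1&1\\0&1\end{pmatrix}$$
act on $C\oplus C$. If $\tau^{2^k}\neq0$, then $[x,_ky]\neq1$.
\end{lemma}

\pf We work in $\mathrm{SL}(2,\mathbb Z[\tau])$. If $z$ has lower left entry $\gamma$, direct multiplication shows that $[z,y]$ has lower left entry $\gamma^2$.\eop

\begin{lemma}\label{first} Suppose that $g$ is left Engel in $S(\s)$. Then
\begin{itemize}
\item[(i)] every vector is annihilated by some power of $a$;
\item[(ii)] for every $0\neq U\in\s$ there is $k$ such that $Va^k\leq U$.
\end{itemize}
\end{lemma}

\pf For $U\in\s$, the maps $\phi$ with $V\phi\leq U$ and $U\phi=0$ form a $g$-invariant subring of $N(\s)$ with zero multiplication. For these maps $[1+\phi,g]=1+\phi^g-\phi$, and so
\begin{equation}\label{engel}
[1+\phi,_kg]-1=\sum_{j=0}^k(-1)^{k-j}\binom kj g^{-j}\phi g^j.
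\end{equation}

(i) Given $w\neq0$, take $U=B_w$ and $\phi=f\otimes wa$, where $Uf=0$ and $wf=1$. Since $wg^{-j}\in w+U$, the map (\ref{engel}) sends $w$ to $wa^{k+1}$. This vector is therefore zero for some $k$.

(ii) Suppose that all the spaces $(Va^k+U)/U$ are non-zero. There is a functional $f$ with $Uf=0$ and $Va^kf\neq0$ for all $k$. This is clear if the chain $Va^k+U$ is eventually constant. Otherwise, choose a vector in each non-empty difference of consecutive terms. These vectors are independent modulo $U$, and we let $f$ take the value $1$ on each of them.

By (i) there is $0\neq u\in U$ with $ua=0$. For $\phi=f\otimes u$, the map (\ref{engel}) equals $(-g)^{-k}a^k\phi$, which is never zero. This is a contradiction.\eop

The next lemma is our test for an element not to be left Engel.

\begin{lemma}\label{test} Let $W_n/U_n$, $n\in\omega$, be sections of $\s$, let $v_n\in W_n$, and let $(f_n)$ be a null sequence such that
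$$U_nf_n=0\quad\textrm{and}\quad v_na^jf_n=\delta_{j1}\qquad\textrm{for all } n,j\geq0.$$
Assume one of the following conditions:
\begin{itemize}
\item[(a)] $W_{n+1}\leq U_n$ for all $n$;
\item[(b)] $W_n\leq U_{n+1}$ for all $n$, and $v_ma^jf_n=0$ whenever $m\neq n$ and $j\geq 0$.
\end{itemize}
Then $g$ is not left Engel in $S(\s)$.
\end{lemma}

\pf By Lemma \ref{first} we may assume that every vector is annihilated by a power of $a$. Then $M_n=\langle v_na^j\mid j\geq0\rangle$ is a finite-dimensional subspace of $W_n$. In case (a) we have $M_mf_n=0$ for $m>n$. For fixed $m$ we also have $M_mf_n=0$ for all large $n$, because $(f_n)$ is null. Passing to a subsequence, we may therefore suppose in both cases that
\begin{equation}\label{dual}
v_ma^jf_n=\delta_{mn}\delta_{j1}.
\end{equation}

Put $n'=n+1$ in case (a), and $n'=n-1$ in case (b), with $v_{-1}=0$. Then $v_{n'}\in U_n$. The sum
$$\eta=\sum_nf_n\otimes v_{n'}$$
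is finite on each vector, and so defines an element of $N(\s)$. By (\ref{dual}) we have $\eta^2=0$, whence $x=1+\eta\in S(\s)$.

The spaces $M=\sum_nM_n$ and $Ma^2$ are invariant under $a$ and $\eta$, hence under $g^{\pm1}$ and $x^{\pm1}$. By (\ref{dual}), the images of the vectors $v_n$ and $v_na$ form a basis of $M/Ma^2$. Moreover $v_n\eta=0$ and $(v_na)\eta=v_{n'}$. Thus $x$ and $g$ act on $M/Ma^2$ as the two matrices of Lemma \ref{matrix}, where $\tau$ is the shift $v_n\mapsto v_{n'}$. Since $\tau$ is not nilpotent, no $[x,_kg]$ is trivial.\eop

Over fields, the following fact is proved in \cite[Section 3]{CP}.

\begin{lemma}\label{unipotent} Every left Engel element of $S(\s)$ is unipotent.
\end{lemma}

\pf Suppose that $g$ is left Engel and $a$ is not nilpotent. By Lemma \ref{first}(ii), $a$ is not nilpotent on any non-zero member of $\s$. Put $W_0=V$. Given $W_n\neq0$, choose $v_n\in W_n$ with $v_na^{n+2}\neq0$, and put $W_{n+1}=B_{v_na^{n+1}}$. This space is non-zero, as it contains $v_na^{n+2}$. Lemma \ref{functional} gives $e_n$ with $W_{n+1}e_n=0$ and $v_na^je_n=\delta_{j,n+1}$. The functionals $f_n=a^ne_n$ form a null sequence by Lemma \ref{first}(i). Lemma \ref{test}(a), applied to the sections $W_n/W_{n+1}$, gives a contradiction.\eop

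We now show that a left Engel element can lie outside $F(\s)$ only on account of a descending chain.

\begin{lemma}\label{chain} Suppose that $g$ is left Engel and $g\notin F(\s)$. Then there are a chain $W_0>W_1>\cdots$ in $\s$, vectors $v_n\in W_n$ and functionals $e_n$, such that $W_{n+1}e_n=0$ and $v_na^je_n=\delta_{j1}$ for all $n,j\geq0$.
\end{lemma}

\pf We claim that for each $0\neq W\in\s$ there is $U\in\s$ with $Wa\leq U<W$. Suppose that this fails for $W$, and let $\mathcal U=\{U\in\s\mid U<W\}$. Then $W$ is not the top of a jump, so $W=\bigcup\mathcal U$. In particular $\mathcal U$ has a non-zero member. By Lemma \ref{first}(ii), there is a largest $m\geq1$ such that $Wa^m$ lies in no member of $\mathcal U$. Choose $U_0\in\mathcal U$ containing $Wa^{m+1}$. Given $U_n\in\mathcal U$, choose $v_n\in Wa^{m-1}$ with $v_na\notin U_n$, and then $U_{n+1}\in\mathcal U$ containing $v_n$.

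We have $U_n<U_{n+1}$ and $v_na^2\in U_0$. By Lemma \ref{functional}, there is a complement $C_n$ to $U_n$ in $U_{n+1}$ containing the independent vectors $v_n$ and $v_na$. Write
$$V=U_0\oplus\Big(\bigoplus_nC_n\Big)\oplus C'.$$
Choose $f_n$ vanishing on all these summands except $C_n$, with $v_nf_n=0$ and $v_naf_n=1$. Lemma \ref{test}(b) applies to the sections $U_{n+1}/U_n$, and this contradiction proves the claim.

Put $V_0=V$, and let $V_{n+1}$ be the least member of $\s$ containing $V_na$. No $V_n$ is zero, since $g\notin F(\s)$. By the claim the chain is strictly descending, so $V_na\not\leq V_{n+2}$. Set $W_n=V_{2n}$, choose $v_n\in W_n$ with $v_na\notin W_{n+1}$, and apply Lemma \ref{functional}.\eop

If the sequence $(e_n)$ were null we would have a contradiction, and prediction is what allows us to make it null. The hypothesis of the next theorem holds when $\dim V<\ev_D$, and also for all well-ordered series.

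\begin{thm}\label{positive} Suppose that every chain $W_0>W_1>\cdots$ in $\s$ has a term $W_k$ such that $\dim(W_k/\bigcap_nW_n)<\ev_D$. Then every left Engel element of $S(\s)$ lies in $F(\s)$. In particular $H(\s)=F(\s)$.
\end{thm}

\pf Let $g\notin F(\s)$ be left Engel, and take $W_n,v_n,e_n$ from Lemma \ref{chain}. Discarding finitely many terms, we may assume that $\dim(W_0/\bigcap_nW_n)<\ev_D$. We may also redefine all the $e_n$ to be zero on a fixed complement to $W_0$. The image of the map
$$V\longrightarrow D^\omega,\qquad v\longmapsto(ve_n)_{n\in\omega}$$
then has dimension smaller than $\ev_D$, so it is predictable. This means that, for some infinite set $I$ and some scalars $c_{in}$, the functionals
$$f_n=e_n-\sum_{i<n}e_ic_{in}\qquad(n\in I)$$
form a null sequence. For $i<n$ the functional $e_i$ vanishes on $W_n$, so $f_n$ agrees with $e_n$ on $W_n$. Therefore $W_{n+1}f_n=0$ and $v_na^jf_n=\delta_{j1}$. Lemma \ref{test}(a), applied to the sections $W_n/W_{n+1}$ with $n\in I$, gives a contradiction.\eop

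We turn to the converse. The first series with $H(\s)\neq F(\s)$ is due to Traustason \cite{T}; here we must control the dimension. In the rest of the paper, if $X$ is a subspace of $D^\omega$, then $X_n$ denotes the set of $\xi\in X$ such that $\xi_i=0$ for all $i<n$.

\begin{thm}\label{negative} For every cardinal $\kappa\geq\ev_D$ there is a descending series $\s$, in a $D$-vector space of dimension $\kappa$, such that $H(\s)$ is not a Fitting group.
\end{thm}

\pf Let $C\leq D^\omega$ be the space of sequences of finite support, with standard basis $\varepsilon_0,\varepsilon_1,\dots$. Let $X$ be spanned by $C$ and a non-predictable set of size $\ev_D$, and let $Y$ have dimension $\kappa$. Form the external direct sum $V=C\oplus X\oplus Y$, and put
$$V_n=C_n\oplus X_n\oplus0,\qquad Z_n=0\oplus X_n\oplus0,\qquad\s=\{V,V_0,V_1,\dots\}\cup\{0\}.$$

\medskip\noindent{\bf Step 1.} \emph{If $b\in N(\s)$, then $Z_nb\leq Z_n$ for all large $n$.}

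For $\xi\in X$, let $\xi h_k$ be the $k$-th coordinate of the $C$-component of $(0,\xi,0)b$. The functionals $h_k$ form a null sequence on $X$. As $V_kb\leq V_{k+1}$, we have $X_kh_k=0$, so $h_k$ is a linear combination of finitely many coordinate functionals. For $h_k\neq0$, let $\ell(k)$ be the last coordinate that occurs in it.

Suppose that $\ell$ takes infinitely many values. For each value $n$, pick $k$ with $\ell(k)=n$ and solve the equation $\xi h_k=0$ for $\xi_n$. The resulting relations show that $X$ is predictable, which it is not. So $\ell$ is bounded, and all the $h_k$ vanish on $X_n$ when $n$ is large, as required.

\medskip\noindent{\bf Step 2.} \emph{The set
$$A=\{b\in N(\s)\mid V_nb\leq Z_n \textrm{ and } Z_nb=0\textrm{ for all large }n\}$$
is a locally nilpotent ideal of $N(\s)$. Hence $1+A\leq H(\s)$.}

It is an ideal by Step 1. Given finitely many elements of $A$, choose one $n$ that works for all of them. In any product of $n+3$ of these elements, the first $n+1$ factors map $V$ into $V_n$, the next maps $V_n$ into $Z_n$, and the last annihilates $Z_n$.

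\medskip\noindent{\bf Step 3.} \emph{Some element of $1+A$ has non-nilpotent normal closure in $H(\s)$.}

Define $\sigma\in\End(C)$ by $\varepsilon_{2n}\sigma=\varepsilon_{2n+1}$ and $\varepsilon_{2n+1}\sigma=0$, and put $(c,\xi,y)a=(0,c\sigma,0)$. Then $a\in A$, so $g=1+a\in H(\s)$. Let $v_n=(\varepsilon_{2n},0,0)$ and $(c,\xi,y)f_n=\xi_{2n+1}$. Given $k$, put $r=2^k$ and
$$x=1+\sum_{n<r}f_n\otimes v_{n+1}.$$
Since $f_n$ vanishes on $V_{2n+2}$, which contains $v_{n+1}$, we have $x\in1+A$. On the span of the vectors $v_n,v_na$ with $n\leq r$, the elements $x$ and $g$ act as in Lemma \ref{matrix}, with $\tau^r\neq0$. Thus $[x,_kg]\neq1$. As $k$ is arbitrary, the normal closure of $g$ in $H(\s)$ is not nilpotent.\eop

\noindent{\bf Proof of Theorem A~} Theorem \ref{positive} shows that 1 implies 2. Since $F(\s)$ is a Fitting group contained in $H(\s)$, and $H(\s)$ consists of left Engel elements, 2 implies 3 and 3 implies 4. Theorem \ref{negative} shows that 4 implies 1.\eop

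\noindent{\bf Example 1} \emph{Membership in $H(\s)$ is not determined by the subseries that an element stabilizes.}

\medskip

In the space of Theorem \ref{negative}, put $(c,\xi,y)a'=(c\sigma,0,0)$. Then $1+a'$ is a unipotent element of $S(\s)$ which stabilizes exactly the same subseries of $\s$ as $1+a\in H(\s)$. However $1+a'$ is not even left Engel. To see this, apply Lemma \ref{test}(a) to the sections $V_{2n}/V_{2n+2}$, the same vectors $v_n$, and the null sequence of functionals $(c,\xi,y)\mapsto c_{2n+1}$.

\section{Hirsch-Plotkin radical in arbitrary dimension}

We use two standard properties of the Levitzki radical \cite[Chapter VIII]{J}: it contains every locally nilpotent one-sided ideal, and $\Lev(R/\Lev(R))=0$. A ring with $\Lev(R)=0$ is semiprime, so its elements satisfy
\begin{equation}\label{semiprime}
\begin{split}
xRx=0&\ \Longrightarrow\ x=0,\\
xRy=0&\ \Longrightarrow\ yRx=0,\\
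xRxRy=0&\ \Longrightarrow\ xRy=0.
\end{split}
\end{equation}
The last two implications follow by applying the first to $yrx$ and to $xry$. We write $R^1$ for $R$ with an identity adjoined. In the next proof, a product of subsets means the set of products of their elements. Conjugation by $1+n$ with $n^2=0$ is a familiar device in the study of invariant subrings; see for instance \cite{H}.

\begin{thm}\label{ring} Let $R$ be a ring generated by its nilpotent elements. Let $A$ be a locally nilpotent subring which is invariant under conjugation by $1+n$ for every nilpotent $n\in R$. Then $A\subseteq\Lev(R)$.
\end{thm}

\pf Every preimage of a nilpotent element of $R/\Lev(R)$ is nilpotent, so the hypotheses pass to this quotient. We may thus assume that $\Lev(R)=0$ and $A\neq0$, and look for a contradiction.

Let $\Gamma$ be the group generated by the elements $1+n$ with $n$ nilpotent. It normalizes $A$, and its additive span is $R^1$. If $aa^u=0$ for all $u\in\Gamma$, then $a\Gamma a=0$, so $aRa=0$ and $a=0$. Hence
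\begin{equation}\label{conj}
\textrm{for every } 0\neq a\in R \textrm{ there is } u\in\Gamma\textrm{ with }aa^u\neq0.
\end{equation}
Expanding $(1-n)b(1+n)$, we also find that
\begin{equation}\label{square}
bn-nb-nbn\in A\qquad\textrm{whenever } b\in A,\ n\in R,\ n^2=0.
\end{equation}
Consider the $\Gamma$-invariant sets
$$Z=\{a\in A\mid aA^1a=0\},\qquad Y=\{a\in Z\mid aRa\subseteq A\}.$$
Both are closed under multiplication by elements of $A$ on either side, and $aRa\subseteq Y$ for all $a\in Y$.

\medskip\noindent{\bf Step 1.} \emph{$Z\neq0$.}

Choose $0\neq a\in A$ with $a^2=0$. Take $n=ara$ in (\ref{square}) and multiply on the left by $a$. This gives $abara\in A$ for all $b\in A$ and $r\in R$. Let $b,b'\in A$ and $c=ab'aba$. Then
$$cr_1cr_2\cdots cr_kc=a\,(b'abar_1a)(b'abar_2a)\cdots(b'abar_ka)\,b'aba,$$
and each factor in parentheses lies in $A$. If the $r_i$ range over a finite set, so do these factors. Hence the right ideal $cR$ is locally nilpotent, so $cR=0$ and $c=0$. Thus $aAaAa=0$. If $aAa=0$, then $a\in Z$. Otherwise any non-zero element of $aAa$ lies in $Z$.

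\medskip\noindent{\bf Step 2.} \emph{$Y\neq0$.}

By Step 1 and (\ref{conj}), there are $a,b\in Z$ with $ab\neq0$. For $r\in R$, the element $n=abra$ satisfies $n^2=0$ and $bn=0$. So (\ref{square}) gives $abrab\in A$, and $ab\in Y$.

\medskip

For $x,y\in R$, write $x\perp y$ if $xYy=0$.

\medskip\noindent{\bf Step 3.} \emph{If $x\perp y$ and $x'\perp y'$, then $(x'Yy)R(xYy')=0$.}

Fix $p,q\in Y$. Since $pqRq\subseteq Y$, we have $(xpq)R(qy)=0$, and so $(qy)R(xpq)=0$ by (\ref{semiprime}). For $r,s\in R$, put $n=y\,r\,qy\,s\,xp$. Then $nq=0$, and $n^2=0$ because $xpy=0$. By (\ref{square}) we get $qn\in A$. In other words, the set
$$E=(qy)R(qy)R(xp)$$
is contained in $A$. We have $EA^1E=0$, because $pA^1q\subseteq Y$, and clearly $ERE\subseteq E$. Therefore $E\subseteq Y$, and
$$(x'qy)R(qy)R(xpy')=x'Ey'=0.$$
Since $Rx'\subseteq R$, it follows that $(x'qy)R(x'qy)R(xpy')=0$. Now (\ref{semiprime}) gives $(x'qy)R(xpy')=0$.

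\medskip\noindent{\bf Step 4.} \emph{If $x\perp y$ and $n\in R$ is nilpotent, then $x\perp ny$.}

We use induction on the index of nilpotency of $n$, the case $n=0$ being trivial. We may thus assume that $x\perp n^ky$ for all $k\geq2$. Put $u=1+n$. As $uYu^{-1}=Y$, we have $xu\perp u^{-1}y$. Step 3, together with $uY=Yu$, yields
$$(xpuy)R(xpu^{-1}y)=0\qquad\textrm{for all }p\in Y.$$
Here $xpuy=xpny$, while $xpu^{-1}y=xp(1-n+n^2-\cdots)y=-xpny$. So $xpny=0$ by (\ref{semiprime}).

\medskip

Since $R$ is generated by nilpotent elements, Step 4 shows that the additive group $\{y\mid x\perp y\}$ is a left ideal for every $x$. Take $0\neq a\in Y$. Then $a\perp a$, so $apRa=0$ for all $p\in Y$. Hence $(ap)R(ap)=0$, and $ap=0$. As $Y$ contains all the $\Gamma$-conjugates of $a$, this contradicts (\ref{conj}).\eop

To apply this theorem we need a strong form of the local nilpotency of $H(\s)$; compare \cite{T}.

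\begin{lemma}\label{local} The subring generated by $\{g-1\mid g\in H(\s)\}$ is locally nilpotent.
\end{lemma}

\pf It suffices to show that $[V,_kG]=0$ for some $k$, whenever $G$ is a finitely generated subgroup of $H(\s)$. Such a group is nilpotent, hence polycyclic, and we use induction on the length of a subnormal series with cyclic factors. Write $G=K\langle g\rangle$, where $K$ is normal in $G$ and $[V,_lK]=0$. The spaces $[V,_iK]$ are $G$-invariant, and $G$ acts on their successive quotients through $\langle g\rangle$. By Lemma \ref{unipotent}, $(g-1)^m=0$ for some $m$. Therefore $[V,_{lm}G]=0$.\eop

\noindent{\bf Proof of Theorem B~} The group $S(\s)$ normalizes $R=R(\s)$, and hence $\Lev(R)$. So $1+\Lev(R)$ is a locally nilpotent normal subgroup of $S(\s)$, and is contained in $H(\s)$.

Conversely, let $A$ be the ring of Lemma \ref{local}. It consists of nilpotent elements of $N(\s)$, so $A\subseteq R$. It is normalized by $S(\s)$, and this group contains $1+n$ for every nilpotent $n\in R$. Theorem \ref{ring} gives $A\subseteq\Lev(R)$, which proves the first equality.

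If $1+a$ stabilizes a finite subseries, then $a\in R$. The elements of $R$ which map each non-zero term of this subseries into the next smaller one form a nilpotent ideal containing $a$. Thus $F(\s)\subseteq1+\mathrm W(R)$.

Finally, let $a\in\mathrm W(R)$. Then $a$ lies in an ideal $I$ with $I^k=0$ for some $k$, and $1+a\in H(\s)$ is left Engel. If $1+a\notin F(\s)$, take $v_n$ and $e_n$ from Lemma \ref{chain}. The maps $b_n=e_n\otimes v_{n+1}$ are square-zero elements of $N(\s)$, so $ab_n\in I$. But
$$v_0(ab_0)(ab_1)\cdots(ab_{k-1})=v_k\neq0,$$
a contradiction.\eop

\section{Nil algebras}

We prove Theorem C by eliminating unwanted endomorphisms one at a time, a method well known from realization theorems for endomorphism rings of abelian groups. We need Mycielski's theorem \cite[Theorem 19.1]{K}: if $P$ is a non-empty perfect Polish space and $M\subseteq P\times P$ is meagre, then there is a set $T\subseteq P$ of size $2^{\aleph_0}$ such that $(\xi,\xi')\notin M$ for all distinct $\xi,\xi'\in T$.

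Let $\F$ and $J$ be as in Theorem C. The space $P=\F^\omega$, with the product of the discrete topologies, is perfect and Polish. Let $C$ be its subspace of sequences of finite support.

\begin{lemma}\label{avoid} Let $\Psi$ be a countable set of continuous endomorphisms of $P$, none of which annihilates any $P_n$. If $Q\subseteq P$ and $|Q|<2^{\aleph_0}$, there is $\xi\in P$ such that $\xi\psi\notin Q$ for all $\psi\in\Psi$.
\end{lemma}

\pf Each set $\{(\xi,\xi')\mid\xi\psi=\xi'\psi\}$ is a closed subgroup of $P\times P$ which is not open, and so is nowhere dense. By Mycielski's theorem there is a set $T$ of size $2^{\aleph_0}$ on which every $\psi\in\Psi$ is injective. At most $|Q|\cdot\aleph_0$ points of $T$ are mapped into $Q$ by some $\psi$.\eop

\noindent{\bf Proof of Theorem C~} Put $J^1=\F\oplus J$. Choose ideals $I_0\supseteq I_1\supseteq\cdots$ of finite codimension in $J$ with zero intersection. Each $J/I_k$ is a finite-dimensional nil algebra, hence is nilpotent. So the right $J$-module $J^1/I_k$ has an ordered basis in which $J$ maps each vector into the span of the later ones. Listing these bases one after another, we identify $\prod_kJ^1/I_k$ with $P$. Then $P_nJ\leq P_{n+1}$ and $CJ\leq C$. A non-zero element of $J^1$ acts as a non-zero map on all but finitely many factors, so it annihilates no $C_n$.

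Let $E$ be the set of endomorphisms $\phi$ of $P$ with $P_n\phi\leq P_{n+1}$ for all $n$, and $E_0$ the set of those $\phi\in E$ which annihilate some $P_n$. The elements of $E$ are continuous, so we can list them as $\phi_\alpha$, $\alpha<2^{\aleph_0}$. Call $\alpha$ \emph{bad} if $\phi_\alpha\notin J+E_0$. We choose vectors $\xi^\alpha$ recursively, in such a way that the spaces
$$M_\alpha=C+\sum_{\beta<\alpha}\xi^\beta J^1$$
satisfy $\xi^\beta\phi_\beta\notin M_\alpha$ for all bad $\beta<\alpha$. This condition is preserved at limit ordinals.

At stage $\alpha$, let $Q$ be the span of $M_\alpha$ and of the vectors $\xi^\beta\phi_\beta$ with $\beta<\alpha$. Then $|Q|<2^{\aleph_0}$. Let $\Psi$ consist of the non-zero elements of $J^1$ and, if $\alpha$ is bad, also of the maps $\phi_\alpha-r$ with $r\in J^1$. None of the latter maps annihilates a $P_n$: for $r\in J$ this is because $\alpha$ is bad, and for $r\notin J$ the map acts on $P_n/P_{n+1}$ as a non-zero scalar. Choose $\xi^\alpha$ by Lemma \ref{avoid}.

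Suppose that $\xi^\beta\phi_\beta=m+\xi^\alpha r$, with $\beta\leq\alpha$ bad, $m\in M_\alpha$ and $r\in J^1$. If $\beta<\alpha$, then $\xi^\alpha r\in Q$, so $r=0$, against the inductive hypothesis. If $\beta=\alpha$, then $\xi^\alpha(\phi_\alpha-r)\in Q$, against the choice of $\xi^\alpha$. So the recursion continues.

Let $V=\bigcup_\alpha M_\alpha$. This is a $J$-submodule of $P$, and it has dimension $2^{\aleph_0}$ because $\xi^\alpha\notin M_\alpha$ for all $\alpha$. Let $\s$ consist of $0$ and the spaces $V_n=V\cap P_n$. Put
$$K=\{b\in N(\s)\mid V_nb=0\textrm{ for some }n\}.$$
Then $K$ is an ideal of $N(\s)$ and $F(\s)=1+K$. Also $J$ embeds in $N(\s)$, with $J\cap K=0$.

Since $C\leq V$, we may identify $V/V_n$ with $P/P_n$. Passing to the inverse limit, every $b\in N(\s)$ extends to some $\phi_\alpha\in E$. This $\alpha$ is not bad, because $\xi^\alpha\phi_\alpha\in V$. Hence
$$N(\s)=J\oplus K.$$

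A finitely generated subring of $N(\s)$ whose image in $J$ is nilpotent is itself nilpotent. Indeed, for some $m$, the finitely many products of $m$ generators lie in $K$, so they annihilate a common $V_n$, and all products of $n+m$ generators vanish. It follows that $N(\s)$ is nil, whence $R(\s)=N(\s)$ and $S(\s)=1+N(\s)$. It also follows that $\Lev(N(\s))=\Lev(J)\oplus K$. By Theorem B, the projection onto $J$ induces the required isomorphism.\eop

\noindent{\bf Example 2} \emph{For every $d\geq2$ there is a stability group which is not locally nilpotent, although all its $d$-generator subgroups are nilpotent.}

\medskip

Golod \cite{G} constructed, over any field, a finitely generated positively graded algebra $J$ which is not nilpotent, but whose $d$-generator subalgebras are all nilpotent. Over a finite or countable field, this algebra satisfies the hypotheses of Theorem C. Let $\s$ be the series constructed above. By the last paragraph of the proof, every $d$-generator subring of $N(\s)$ is nilpotent, and hence so is every $d$-generator subgroup of $S(\s)$. In particular, all the elements of $S(\s)$ are left Engel. However $\Lev(J)\neq J$, so $H(\s)\neq S(\s)$.

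\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bl} A. Blass, Cardinal characteristics and the product of countably many infinite cyclic groups, \emph{J. Algebra} 169 (1994), 512--540.

\bibitem{Br} J. Brendle, Evasion and prediction --- the Specker phenomenon and Gross spaces, \emph{Forum Math.} 7 (1995), 513--541.

\bibitem{BS} J. Brendle and S. Shelah, Evasion and prediction II, \emph{J. London Math. Soc.} (2) 53 (1996), 19--27; arXiv:math/9407207.

\bibitem{CP} C. Casolo and O. Puglisi, Hirsch-Plotkin radical of stability groups, \emph{J. Algebra} 370 (2012), 133--140; arXiv:1107.3955.

\bibitem{G} E. S. Golod, Some problems of Burnside type, \emph{Amer. Math. Soc. Transl.} (2) 84 (1969), 83--88.

\bibitem{H} I. N. Herstein, A theorem on invariant subrings, \emph{J. Algebra} 83 (1983), 26--32.

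\bibitem{J} N. Jacobson, \emph{Structure of Rings}, revised edition, Amer. Math. Soc., 1964.

\bibitem{K} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{T} G. Traustason, On the Hirsch-Plotkin radical of stability groups, \emph{J. Algebra} 425 (2015), 31--41.

\bibitem{W} B. A. F. Wehrfritz, Stability groups of series in vector spaces, \emph{J. Algebra} 445 (2016), 352--364.

\end{thebibliography}

\end{document}
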